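\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=\normalfont(\roman*),ref=(\roman*)}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RP}{\mathbb{RP}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[Extrapolation of integrability for self-affine measures]{Extrapolation of integrability for self-affine measures: stopping times, invariant line fields, and transversality}
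\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kittle and Kogler recently showed that the density of an absolutely continuous self-similar measure belongs to $\L^p$ for some $p>1$. We prove this for every planar self-affine measure whose linear parts are irreducible, dominated, or simultaneously diagonalizable. No separation, arithmetic or genericity condition is imposed.

In arbitrary dimension we obtain the same conclusion for homogeneous systems, for diagonal systems, and for strongly irreducible proximal systems without a measurable invariant field of subspaces.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the integrability of densities of self-affine measures. Let $\Lambda$ be a finite set. For $i\in\Lambda$ let $\phi_i(x)=A_ix+t_i$ be an invertible affine map of $\R^d$ with $\|A_i\|<1$, and let $\rho_i>0$ be weights with sum one. The associated \emph{self-affine measure} is the unique Borel probability measure $\mu$ with
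\begin{equation}\label{eq:SA}\tag{SA}
\mu=\sum_{i\in\Lambda}\rho_i\,(\phi_i)_*\mu .
\end{equation}
It is called \emph{self-similar} if all $\phi_i$ are similarities. The following hypothesis is in force throughout.

\begin{ass}\label{ass:ac}
The measure $\mu$ is absolutely continuous. Its density is denoted by $f$.
\end{ass}

For self-similar measures, absolute continuity and higher integrability have mostly been established together, for typical parameters (see \cite{PSS,ShSo}). Kittle and Kogler \cite{KK} have now proved that the second property is automatic: for \emph{every} self-similar measure, Assumption~\ref{ass:ac} implies that
\begin{equation}\label{eq:goal}
f\in\L^p(\R^d)\quad\text{for some }p>1 .
\end{equation}
For projections of certain self-similar measures, a tail bound for the density that is weaker than a power is obtained in \cite{JS}. To our knowledge it has been open whether Assumption~\ref{ass:ac} implies \eqref{eq:goal} for self-affine measures.

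Let us explain the difficulty. Self-improvement arguments in the style of Gehring \cite{Geh} and Coifman--Fefferman \cite{CoFe} enlarge a small set $E$ to the union of the balls in which it has density at least $\delta$. This should double its $\mu$-mass, while its Lebesgue measure grows only by a bounded factor. Iterating \eqref{eq:SA} produces copies of $\mu$ that live on ellipsoids, and in general their eccentricities are unbounded and their directions fill an uncountable set. For such families there is no general bound on the measure of the enlargement, as the Perron tree shows (see \cite[Chapter~X]{St93}). So the covering estimate has to be extracted from the measure itself.

\subsection*{The planar result}
We use words $w=i_1\cdots i_k$ and write $A_w=A_{i_1}\cdots A_{i_k}$. The tuple $(A_i)$ is \emph{irreducible} if it preserves no proper non-zero subspace, and \emph{strongly irreducible} if it preserves no finite union of such subspaces. It is \emph{proximal} if some sequence of matrices $A_w/\|A_w\|$ converges to a matrix of rank one. For $d=2$ it is \emph{dominated} if $|\det A_w|\le C\tau^{|w|}\|A_w\|^2$ for all $w$, with constants $C$ and $\tau<1$.

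\begin{theorem}[Extrapolation in the plane]\label{thm:plane}
Let $d=2$ and let Assumption~\ref{ass:ac} hold. If $(A_i)$ is irreducible, dominated, or simultaneously diagonalizable, then $f\in\L^p(\R^2)$ for some $p>1$.
\end{theorem}

The translations and the weights are arbitrary. In particular, exact overlaps are allowed, and no strict inequality between entropy and Lyapunov exponents is required. By the Hausdorff--Young inequality, the theorem implies that $\widehat\mu\in\L^r$ for some finite $r$. Hence a finite convolution power of $\mu$ has a continuous density.

In the main case of the proof the long axes of the ellipses converge to a random direction. We condition this direction on the position and distinguish two cases.
\begin{enumerate}[(1)]
\item The direction is a function of the position. Then the relevant ellipses through a point are aligned, and a covering lemma applies.
\item Several directions pass through a typical point. If \eqref{eq:goal} failed, an entropy argument would show that the same holds on suitable high level sets of $f$, although these sets have vanishing mass. This contradicts a bilinear Kakeya estimate.
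\end{enumerate}

\subsection*{Higher dimensions}
The second argument works in every dimension. To state the outcome we need the following notion.

\begin{definition}
An \emph{invariant field} is a Borel map $x\mapsto W(x)$ into the proper non-zero subspaces of $\R^d$ such that $W(\phi_ix)=A_iW(x)$ for all $i$ and $\mu$-almost every $x$.
\end{definition}

\begin{theorem}[Extrapolation in $\R^d$]\label{thm:Rd}
Let $d\ge2$ and let Assumption~\ref{ass:ac} hold. Then \eqref{eq:goal} holds in each of the following cases.
\begin{enumerate}
\item\label{it:hom} All $A_i$ are equal.
\item\label{it:block} There are a decomposition $\R^d=V_1\oplus\dots\oplus V_k$ and inner products on the $V_j$ such that every $A_i$ maps every $V_j$ onto some $V_{j'}$ by a similarity. This includes diagonal matrices.
\item\label{it:sip} The tuple $(A_i)$ is strongly irreducible and proximal, and there is no invariant field.
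\end{enumerate}
\end{theorem}

\subsection*{Open problems}
We do not settle the question for all self-affine measures. In the plane, Theorem~\ref{thm:plane} leaves one degenerate class.

\begin{problem}
Let $d=2$. Does Assumption~\ref{ass:ac} imply \eqref{eq:goal} if the $A_i$ have exactly one common invariant line and are not dominated?
\end{problem}

Our covering lemma for invariant fields is two-dimensional, which raises a second question.

\begin{problem}
Let $d\ge3$. Does Theorem~\ref{thm:Rd}~\ref{it:sip} remain true in the presence of an invariant field?
\end{problem}

\subsection*{Organization of the paper}
Section~\ref{sec:stop} contains the stopping time argument and a criterion for \eqref{eq:goal}. Invariant line fields are treated in Section~\ref{sec:field}. In Section~\ref{sec:level} we study the level sets of a density that violates \eqref{eq:goal}, and Section~\ref{sec:trans} combines this with the multilinear Kakeya inequality. Both theorems are deduced in Section~\ref{sec:proofs}.

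\subsection*{Notation}
\begin{itemize}
\item $|E|$ is the Lebesgue measure of $E$. All sets are Borel.
\item $B$ is the closed unit ball. After a dilation we may assume $\phi_iB\subseteq B$ for all $i$. We take $f$ finite, non-negative, and zero outside $B$.
\item For $w=i_1\cdots i_k$ put $\phi_w=\phi_{i_1}\circ\dots\circ\phi_{i_k}$, $\rho_w=\rho_{i_1}\cdots\rho_{i_k}$, $J_w=|\det A_w|$, $B_w=\phi_wB$ and $\mu_w=(\phi_w)_*\mu$. The density of $\mu_w$ is $f_w=J_w^{-1}f\circ\phi_w^{-1}$. Also, $\rho_*=\min_i\rho_i$.
\item $\Sigma=\Lambda^{\N}$ carries the product measure $\P=\rho^{\otimes\N}$ and the shift $\sigma$. The first $m$ letters of $\omega\in\Sigma$ form the word $\omega|m$.
\item $\pi(\omega)=\lim_m\phi_{\omega|m}(0)$ is the coding map. It is continuous and $\pi_*\P=\mu$.
\item $\RP^{d-1}$ is the space of lines through the origin, with the angle as distance.
\end{itemize}

\section{A stopping time argument}\label{sec:stop}

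Absolute continuity means that the function
\[
\vartheta(s)=\sup\{\mu(E):|E|\le s\}
\]
tends to zero as $s\to0$. For every set $Y$ and every word $w$ we have $\mu_w(Y)\le\vartheta(|B|\,|Y\cap B_w|/|B_w|)$. Hence for each $\eta>0$ there is $\delta(\eta)>0$, independent of $w$, such that
\begin{equation}\label{eq:density}
\mu_w(Y)>\eta\quad\Longrightarrow\quad|Y\cap B_w|\ge\delta(\eta)|B_w| .
\end{equation}

\begin{lemma}\label{lem:stop}
Let $0<\eta<1$ and $\mu(E)\le\eta$. Let $\cS=\cS(E,\eta)$ be the set of words $w$ that satisfy $\mu_w(E)>\eta$ and have no proper prefix with this property. Then
\[
\mu|_E=\sum_{w\in\cS}\rho_w\,\mu_w|_E,\qquad
\sum_{w\in\cS}\rho_w\le\frac{\mu(E)}{\eta},\qquad
\mu_w(E)\le\frac{\eta}{\rho_*}\quad(w\in\cS).
\]
\end{lemma}

\begin{proof}
The martingale $\mu_{\omega|k}(E)$ converges almost surely to $\one_E(\pi\omega)$. Thus almost every $\omega\in\pi^{-1}E$ has exactly one prefix in $\cS$. This gives the identity, and the bound for $\sum\rho_w$ follows from it. A word $w\in\cS$ is non-empty. If $w^-$ arises by deleting its last letter, then $\rho_*\mu_w(E)\le\mu_{w^-}(E)\le\eta$.
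\end{proof}

\begin{proposition}[Covering criterion]\label{prop:crit}
Put $\eta=\rho_*/2$. Suppose that there is $K>1$ such that
\begin{equation}\label{eq:cover}
\Bigl|\bigcup\{B_w:\mu_w(E)>\eta\}\Bigr|\le K|E|\quad\text{for all }E\subseteq\R^d.
\end{equation}
Then \eqref{eq:goal} holds.
\end{proposition}

\begin{proof}
Let $s$ be so small that $\vartheta(s)\le\eta$, and let $|E|\le s$. The cylinders in $\Sigma$ determined by the words of $\cS=\cS(E,\eta)$ are disjoint, and $\pi$ maps them into the corresponding sets $B_w$. Therefore
\[
\mu(E)\le\frac12\sum_{w\in\cS}\rho_w\le\frac12\,\mu\Bigl(\bigcup_{w\in\cS}B_w\Bigr)\le\frac12\,\vartheta(Ks).
\]
So $\vartheta(s)\le\frac12\vartheta(Ks)$ for small $s$, and iteration gives $\vartheta(s)\le Cs^c$ for some $c>0$. Since $|\{f>t\}|\le1/t$, we obtain $\mu(f>t)\le Ct^{-c}$. Hence $\int f^p\d x=\int f^{p-1}\d\mu$ is finite for $1<p<1+c$.
\end{proof}

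Classical covering arguments verify \eqref{eq:cover} in two situations.

\begin{proposition}\label{prop:easy}
Each of the following conditions implies \eqref{eq:goal}.
\begin{enumerate}
\item\label{it:easy1} All $A_i$ are equal.
\item\label{it:easy2} There are a decomposition $\R^d=V_1\oplus\dots\oplus V_k$, inner products on the $V_j$ and a constant $C$ such that every $B_w$ lies in a product $R_w$ of balls in the $V_j$ with $|R_w|\le C|B_w|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\delta=\delta(\rho_*/2)$. It suffices to prove \eqref{eq:cover} for finite subfamilies.

In case \ref{it:easy1} the $B_w$ are translates of the nested symmetric convex sets $A^kB$. Vitali's greedy selection gives disjoint members whose threefold dilates cover the family. By \eqref{eq:density} the union has measure at most $3^d\delta^{-1}|E|$.

In case \ref{it:easy2} let $M_j$ be the uncentered Hardy--Littlewood maximal operator acting in the variable $V_j$. By \eqref{eq:density} we have $M_1\cdots M_k\one_E\ge\delta/C$ on the union. Now use that each $M_j$ is bounded on $\L^2$.
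\end{proof}

\section{Invariant line fields}\label{sec:field}

In this section $d=2$. By a \emph{parallelogram} we mean a set
\[
P=\{(x,y):x\in I_P,\ |y-L_P(x)|\le h_P\},
\]
where $I_P$ is a compact interval, $h_P>0$, and $L_P$ is an affine function with slope $s_P$.

The selection procedure in the next lemma goes back to C\'ordoba and Fefferman \cite{CF}. The use of a one-dimensional maximal function of the counting function follows Lacey and Li \cite{LL}. No regularity of the slope field is needed here, because the alignment takes place on $E$ itself.

\begin{lemma}\label{lem:cover}
Let $s\colon\R^2\to\R$ be a function, $E\subseteq\R^2$, and $\delta,C_1>0$. Let $\mathcal P$ be a countable family of parallelograms. Suppose that for every $P\in\mathcal P$ there is a set $Y_P\subseteq E\cap P$ with
\[
|Y_P|\ge\delta|P|\qquad\text{and}\qquad|s-s_P|\le C_1h_P/|I_P|\ \text{ on }Y_P .
\]
Then $|\bigcup\mathcal P|\le K|E|$, where $K$ depends only on $\delta$ and $C_1$.
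\end{lemma}

\begin{proof}
We may assume that $\mathcal P$ is finite.

\textbf{Step 1}: Selection.

Run through $\mathcal P$ in order of decreasing $|I_P|$. Select $P$ if at most half of $Y_P$ is covered by the sets $Y_{P'}$ of the previously selected $P'$. The uncovered parts are disjoint subsets of $E$, so $\sum_{P\text{ selected}}|P|\le2|E|/\delta$. Put $C_2=3+2C_1$ and
\[
P^*=\{(x,y):x\in3I_P,\ |y-L_P(x)|\le C_2h_P\},\qquad N=\sum_{P\text{ selected}}\one_{P^*}.
\]
Then $\|N\|_1\le6C_2|E|/\delta$. Let $M_y$ be the uncentered maximal operator in the variable $y$. By its weak type $(1,1)$ and Fubini's theorem, it is enough to show
\begin{equation}\label{eq:MyN}
M_yN\ge\frac{\delta}{2C_2}\quad\text{on every }P\in\mathcal P .
\end{equation}
This is clear if $P$ is selected.

\textbf{Step 2}: The remaining parallelograms.

Let $P$ be unselected, with data $I,h,L$. Consider the previously selected $P'$, with data $I',h',L'$, for which $Y_P\cap Y_{P'}\ne\emptyset$. Together they cover a subset of $P$ of measure at least $\frac\delta2|P|=\delta h|I|$, and each covers at most $2h'|I|$. Hence
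\begin{equation}\label{eq:heights}
\sum_{P'}h'\ge\delta h/2 .
\end{equation}
For each such $P'$ we have $|I'|\ge|I|$ and $I\cap I'\neq\emptyset$, so $I\subseteq3I'$. Evaluating $s$ at a point of $Y_P\cap Y_{P'}$ gives $|s_P-s_{P'}|\le C_1(h+h')/|I|$. At the abscissa of this point $|L-L'|\le h+h'$. Consequently
\[
|L-L'|\le(1+C_1)(h+h')\quad\text{on }I .
\]
If $h'\ge h$ for some $P'$, then $P\subseteq(P')^*$ and \eqref{eq:MyN} holds on $P$. Otherwise fix $x\in I$. Each segment $\{x\}\times[L'(x)-h',L'(x)+h']$ lies in $(P')^*$ and in $\{x\}\times[L(x)-C_2h,L(x)+C_2h]$. By \eqref{eq:heights}, the average of $N$ over the latter segment is at least $\delta/(2C_2)$. This proves \eqref{eq:MyN}.
\end{proof}

\begin{proposition}\label{prop:field}
Let $d=2$. Suppose that there is an invariant field $W\colon\R^2\to\RP^1$ such that $W_*\mu$ has no atoms. Then \eqref{eq:goal} holds.
\end{proposition}

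\begin{proof}
We verify \eqref{eq:cover} with $\eta=\rho_*/2$. Choose a small $r>0$ such that every arc of radius $r$ in $\RP^1$ has $W_*\mu$-measure at most $\eta/2$. Since $\mu_w\ll\mu$ for all $w$, induction gives $W\circ\phi_w=A_wW$ $\mu$-almost everywhere.

Let $\mu_w(E)>\eta$. Denote by $\alpha\ge\beta$ the semi-axes of $B_w$, and by $v_w$ the direction of a major axis. If a line $v$ makes an angle of at least $r$ with the direction that $A_w$ maps to the minor axis, then
\[
\dist(A_wv,v_w)\le\tan\dist(A_wv,v_w)\le(\beta/\alpha)\cot r .
\]
By the choice of $r$, the set
\[
Y_w=\{z\in E\cap B_w:\dist(W(z),v_w)\le(\beta/\alpha)\cot r\}
\]
therefore satisfies $\mu_w(Y_w)>\eta/2$. Now \eqref{eq:density} gives $|Y_w|\ge\delta(\eta/2)|B_w|$.

Splitting the family in two and exchanging the coordinates if necessary, we may assume that all $v_w$ have slope in $[-1,1]$. Then $B_w$ lies in the concentric parallelogram $P$ with direction $v_w$, $|I_P|=2\alpha$ and $h_P=\sqrt2\beta$. Its area is at most $2|B_w|$. Fix a Lipschitz function $\psi\colon\RP^1\to\R$ that equals the slope on lines with slope in $[-1,1]$. Lemma~\ref{lem:cover}, applied with $s=\psi\circ W$ and $Y_P=Y_w$, yields \eqref{eq:cover}.
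\end{proof}

\section{Level sets of a density with heavy tails}\label{sec:level}

Here $d$ is arbitrary, and we suppose that \eqref{eq:goal} \emph{fails}. We show that on suitable level sets of $f$ the pieces $\mu_u$ overlap in the same proportions as they do at a typical point.

Put $\Phi(t)=\mu(f>t)$. This function is positive and tends to zero at infinity. For each $n\ge2$ there is $\lambda_n\ge n$ with
\begin{equation}\label{eq:flat}
\Phi(\lambda_n/n)\le(1+\tfrac1n)\,\Phi(n\lambda_n).
\end{equation}
Indeed, otherwise $\Phi$ would decay like a power, and \eqref{eq:goal} would hold. Define
\[
E_n=\{f>\lambda_n\},\qquad\Sigma_n=\pi^{-1}E_n,\qquad\P_n=\P(\,\cdot\mid\Sigma_n),\qquad\mu^{(n)}=\mu(\,\cdot\mid E_n),
\]
and write $\Exp_n$ for the expectation under $\P_n$.

\begin{lemma}\label{lem:inv}
For every $m$ one has $\P(\Sigma_n\mathbin\triangle\sigma^{-m}\Sigma_n)=o(\mu(E_n))$ as $n\to\infty$. Moreover, $\P_n\to\P$ weakly.
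\end{lemma}

\begin{proof}
Almost everywhere $f=\sum_{|u|=m}\rho_uf_u$. As $J_u\le1$, this gives $f(\pi\omega)\ge\rho_*^mf(\pi\sigma^m\omega)$ almost surely. For $n\ge\rho_*^{-m}$, the event $\{f\circ\pi\circ\sigma^m>n\lambda_n\}$ is thus contained in both $\Sigma_n$ and $\sigma^{-m}\Sigma_n$, up to a null set. Its probability is $\Phi(n\lambda_n)$, while these two events have probability $\Phi(\lambda_n)$. So \eqref{eq:flat} yields the first claim.

The event $\sigma^{-m}\Sigma_n$ is independent of $\omega|m$. Hence $\P_n(\omega|m=u)\to\rho_u$ for all $u\in\Lambda^m$. Since $m$ is arbitrary, the second claim follows.
\end{proof}

Fix $m$ and put $q_u(x)=\rho_uf_u(x)/f(x)$ for $u\in\Lambda^m$. For $\mu$-almost every $x$, the vector $q(x)$ belongs to the simplex $\Delta$ of probability vectors on $\Lambda^m$. It is the conditional law of $\omega|m$ given $\pi\omega=x$, under $\P$ as well as under $\P_n$.

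The next result is an approximate form of a known principle: an extension of a stationary space with the same Furstenberg entropy has the same Radon--Nikodym derivatives (see \cite{KV,NZ}). We give a direct proof.

\begin{proposition}[Typical overlaps on level sets]\label{prop:typical}
For every Lipschitz function $\Psi\colon\Delta\to\R$,
\[
\lim_{n\to\infty}\int\Psi(q)\d\mu^{(n)}=\int\Psi(q)\d\mu .
\]
\end{proposition}

\begin{proof}
Write $u=\omega|m$ and $h=-\sum_{v\in\Lambda^m}q_v\log q_v$.

\textbf{Step 1}: The entropy does not drop on $E_n$.

The function $F=\log f\circ\pi$ is almost surely finite, and
\[
F\circ\sigma^m-F=\log q_u(\pi\omega)+c(\omega),\qquad c(\omega)=\log(J_u/\rho_u).
\]
The right-hand side is integrable because $h$ is bounded. If $G$ is finite and $G\circ\sigma^m-G$ is integrable, then this difference has mean zero. To see this, truncate $G$ at $\pm N$ and use dominated convergence.

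Applied to $G=F$, this fact gives $\int h\d\mu=\Exp c$. Next apply it to $G=(F-\log\lambda_n)_+$. By convexity of the positive part,
\[
G\circ\sigma^m-G\ge\one_{\Sigma_n}(F\circ\sigma^m-F),
\]
and therefore $\int h\d\mu^{(n)}\ge\Exp_nc$. Lemma~\ref{lem:inv} now shows that
\begin{equation}\label{eq:entropy}
\liminf_{n\to\infty}\int h\d\mu^{(n)}\ge\int h\d\mu .
\end{equation}

\textbf{Step 2}: Comparison with a continuous function.

Let $D(a\|b)=\sum_va_v\log(a_v/b_v)$ and $\eps>0$. There is a continuous map $r\colon B\to\Delta$ with strictly positive entries such that $\int D(q\|r)\d\mu<\eps$. Indeed, take continuous $\Delta$-valued maps $q^k\to q$ $\mu$-almost everywhere, and put $r^k=(1-t)q^k+te$, where $e$ is the uniform vector. By dominated convergence $\lim_k\int D(q\|r^k)\d\mu\le-\log(1-t)$, which is less than $\eps$ for small $t>0$.

We have
\[
\int D(q\|r)\d\mu^{(n)}=\Exp_n\bigl[-\log r_u(\pi\omega)\bigr]-\int h\d\mu^{(n)},
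\]
and the function in square brackets is continuous on $\Sigma$. By Lemma~\ref{lem:inv} and \eqref{eq:entropy}, the upper limit of the left-hand side is at most $\int D(q\|r)\d\mu<\eps$. Pinsker's inequality $\|a-b\|_{\ell^1}^2\le2D(a\|b)$ shows that $\|q-r\|_{\ell^1}$ has integral at most $\sqrt{2\eps}$ with respect to $\mu$, and also with respect to $\mu^{(n)}$ for large $n$. Finally, $\int\Psi(r)\d\mu^{(n)}\to\int\Psi(r)\d\mu$ by weak convergence. Letting $\eps\to0$ completes the proof.
\end{proof}

\section{The transversal case}\label{sec:trans}

Let $d\ge2$. The following condition says that the long axes of the sets $B_{\omega|m}$ settle down.

\begin{ass}\label{ass:dir}
There are a set $X\subseteq\RP^{d-1}$ and a Borel map $\theta\colon\Sigma\to\RP^{d-1}$ with the following properties.
\begin{enumerate}
\item\label{it:chord} For every word $w$ there is a unit vector $e_w$ such that $|A_we_w|\ge\frac12\|A_w\|$ and the line $v_w$ spanned by $A_we_w$ belongs to $X$.
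\item\label{it:conv} For every $\eps>0$ one has $\sup_{v\in X}\P\bigl(\dist(A_{\omega|m}v,\theta(\omega))\ge\eps\bigr)\to0$ as $m\to\infty$.
\end{enumerate}
\end{ass}

Let $\nu_x$ be the conditional law of $\theta$ given $\pi=x$, and let $W(x)$ be the linear span of the lines in its support.

\begin{lemma}\label{lem:span}
Under Assumption~\ref{ass:dir} one has $W(\phi_ix)=A_iW(x)$ for all $i$ and $\mu$-almost every $x$.
\end{lemma}

\begin{proof}
Condition \ref{it:conv} implies $\theta(i\omega)=A_i\theta(\omega)$ almost surely. Also $\theta(\omega)\subseteq W(\pi\omega)$ almost surely. Applying this inclusion to $i\omega$ gives $A_iW(x)\subseteq W(\phi_ix)$ for $\mu$-almost every $x$. By \eqref{eq:SA} we have $\sum_i\rho_i\int\dim W(\phi_ix)\d\mu=\int\dim W\d\mu$. Hence the inclusions are equalities.
\end{proof}

We need Guth's endpoint version \cite[Theorem~1.3]{Guth} of the multilinear Kakeya inequality of Bennett, Carbery and Tao \cite{BCT}. A \emph{cylinder} $Z$ with direction $v$ is a set $S+v$, where $S\subseteq v^\perp$ is compact. We write $a(Z)$ for the $(d-1)$-dimensional measure of $S$. Sets $O_1,\dots,O_d\subseteq\RP^{d-1}$ are \emph{$\tau$-transversal} if $|\det(e_1,\dots,e_d)|\ge\tau$ whenever $e_j$ is a unit vector spanning a line in $O_j$.

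\begin{lemma}[Guth]\label{lem:guth}
For $j=1,\dots,d$ let $(Z_{jk})_k$ be countably many cylinders with directions in $O_j$, and let $c_{jk}\ge0$. If the sets $O_j$ are $\tau$-transversal, then
\[
\int_{\R^d}\prod_{j=1}^d\Bigl(\sum_kc_{jk}\one_{Z_{jk}}\Bigr)^{\frac1{d-1}}\d x\le C_{d,\tau}\prod_{j=1}^d\Bigl(\sum_kc_{jk}\,a(Z_{jk})\Bigr)^{\frac1{d-1}} .
\]
\end{lemma}

In \cite{Guth} this is stated for finitely many round cylinders of radius one and $c_{jk}=1$. Weights are obtained by repeating cylinders, and a common radius $r$ by scaling. A compact cross-section $S$ can be covered by $N_r$ balls of radius $r$ with $\limsup_{r\to0}r^{d-1}N_r\le C_d\,a(Z)$. Together with monotone convergence this gives the form above. For $d=2$ the lemma is elementary, since it only bounds the area of the intersection of two transversal strips.

\begin{proposition}\label{prop:trans}
Suppose that Assumption~\ref{ass:dir} holds and that $W(x)=\R^d$ on a set of positive $\mu$-measure. Then \eqref{eq:goal} holds.
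\end{proposition}

\begin{proof}
Suppose that \eqref{eq:goal} fails, and let $E_n$ be as in Section~\ref{sec:level}. We bound the transversal overlap on $E_n$ from below and from above.

\textbf{Step 1}: The lower bound.

On a set of positive measure, the support of $\nu_x$ contains $d$ independent lines. Using a countable base of $\RP^{d-1}$, we find open sets $O_1,\dots,O_d$ and $\eps,\tau>0$ such that the $\eps$-neighbourhoods $O_j^\eps$ are $\tau$-transversal and
\[
\gamma=\int\min_j\nu_x(O_j)\d\mu(x)>0 .
\]
By Assumption~\ref{ass:dir}~\ref{it:conv} we can fix $m$ so large that
\[
\kappa=\sup_{v\in X}\P\bigl(\dist(A_{\omega|m}v,\theta(\omega))\ge\eps/3\bigr)\le\frac{\gamma}{6d}.
\]
Pick $v_0\in X$ and put
\[
U_j=\{u\in\Lambda^m:\dist(A_uv_0,O_j)<\eps/3\},\qquad g_j=\sum_{u\in U_j}\rho_uf_u .
\]
Then $\P(\theta\in O_j,\ \omega|m\notin U_j)\le\kappa$. For $\Psi(q)=\min_j\sum_{u\in U_j}q_u$ this gives $\int\Psi(q)\d\mu\ge\gamma-d\kappa$. By Proposition~\ref{prop:typical},
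\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\frac1{\mu(E_n)}\int_{E_n}\min_jg_j\d x\ge\gamma-d\kappa .
\end{equation}
For later use we note that the triangle inequality also gives
\begin{equation}\label{eq:baddir}
\sum_{u\in U_j,\ A_uv\notin O_j^\eps}\rho_u\le2\kappa\qquad(v\in X).
\end{equation}

\textbf{Step 2}: Enlarging the level set.

Let $\eta,\delta\in(0,1)$ and $H>0$ be parameters that do not depend on $n$. Write $E=E_n$, with $n$ so large that $\mu(E)\le\eta$. Let $M$ be the uncentered Hardy--Littlewood maximal operator, and put $\Omega=\{M\one_E>\delta\}$. This open set contains almost all of $E$, and $|\Omega|\le C_d\delta^{-1}|E|$. Using \eqref{eq:flat} and $\lambda_n|E|\le\mu(E)$, we obtain
\begin{equation}\label{eq:Omega}
\mu(\Omega)\le\Phi(\lambda_n/n)+\frac{\lambda_n}{n}|\Omega|\le(1+o(1))\mu(E).
\end{equation}

\textbf{Step 3}: Reduction to long ellipsoids.

The function $g_j\one_E$ is the density of the image under $\pi$ of $\P$ restricted to $\{\omega|m\in U_j\}\cap\Sigma_n$. By Lemma~\ref{lem:inv}, replacing $\Sigma_n$ by $\sigma^{-m}\Sigma_n$ changes this density by $o(\mu(E))$ in $\L^1$. By Lemma~\ref{lem:stop} with $\cS=\cS(E,\eta)$, the new density is
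\[
\sum_{u\in U_j}\sum_{w\in\cS}\rho_{uw}f_{uw}\one_{\phi_uE},
\]
and the term indexed by $(u,w)$ has integral $\rho_{uw}\mu_w(E)$. We discard three parts of this sum.
\begin{enumerate}[(a)]
\item The terms with $A_uv_w\notin O_j^\eps$. By \eqref{eq:baddir}, applied for each fixed $w$, their total integral is at most $2\kappa\mu(E)$.
\item The terms with $B_{uw}\subseteq\Omega$. The words $uw$ determine disjoint cylinders in $\Sigma$, so the weights $\rho_{uw}$ of these terms add up to at most $\mu(\Omega)$. Their total integral is therefore at most $\eta\mu(\Omega)/\rho_*$.
\item In every term, the part where $f\circ\phi_{uw}^{-1}>H$. The total integral is at most $\Phi(H)\sum_{w\in\cS}\rho_w\le\Phi(H)\mu(E)/\eta$.
\end{enumerate}
Let $\mathcal T_j$ consist of the pairs $(u,w)\in U_j\times\cS$ with $A_uv_w\in O_j^\eps$ and $B_{uw}\not\subseteq\Omega$. What remains of the sum is bounded by $HG_j$, where
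\[
G_j=\sum_{(u,w)\in\mathcal T_j}c_{uw}\one_{B_{uw}},\qquad c_{uw}=\rho_{uw}/J_{uw}.
\]
On $E$ we have $\min_jg_j\le H\min_jG_j+\sum_j(g_j-HG_j)_+$. Together with \eqref{eq:Omega} this yields
\begin{equation}\label{eq:upper}
\int_E\min_jg_j\d x\le H\int_E\min_jG_j\d x+d\Bigl(2\kappa+\frac{\eta}{\rho_*}+\frac{\Phi(H)}{\eta}+o(1)\Bigr)\mu(E).
\end{equation}

\textbf{Step 4}: The Kakeya estimate.

In this step $C$ denotes constants that depend only on $d$, $\tau$, $m$ and the matrices $A_i$. We claim that
\begin{equation}\label{eq:kakeya}
\int_E\min_jG_j\d x\le C\delta^{1/d}\,\frac{\mu(E)}{\eta}.
\end{equation}
Take a Whitney decomposition of $\Omega$ into closed cubes $Q$ with side lengths $\ell(Q)$, as in \cite[Chapter~VI, \S1]{St70}. Thus $\diam Q\le\dist(Q,\Omega^c)\le4\diam Q$, and the cubes $Q^*=\frac98Q$ have bounded overlap. Each $Q$ lies in a ball of comparable size that meets $\Omega^c$, so that
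\begin{equation}\label{eq:EQ}
|E\cap Q|\le C\delta|Q| .
\end{equation}

By Assumption~\ref{ass:dir}~\ref{it:chord}, the ellipsoid $B_{uw}$ has a central chord in direction $A_uv_w$ of length at least $\|A_w\|/\|A_u^{-1}\|$, while its diameter is at most $2\|A_w\|$. So there is a concentric dilate $B^*_{uw}$ with $|B^*_{uw}|\le CJ_{uw}$ that contains all translates of $B_{uw}$ along this direction by a distance of at most $\diam B_{uw}$.

Let $(u,w)\in\mathcal T_j$, and suppose that $B_{uw}$ meets $Q$. Since it also meets $\Omega^c$, its diameter is at least $\ell(Q)$. Let $Z$ be the cylinder formed by the lines in direction $A_uv_w$ that meet $B_{uw}\cap Q$. Each of these lines contains a segment of length $\ell(Q)/16$ inside $B^*_{uw}\cap Q^*$. By Fubini's theorem,
\[
a(Z)\le16\,|B^*_{uw}\cap Q^*|/\ell(Q).
\]
On $Q$ we have $\one_{B_{uw}}\le\one_Z$. Therefore Lemma~\ref{lem:guth} gives
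\[
\bigl\|\min_jG_j\bigr\|_{\L^{d/(d-1)}(Q)}\le\frac{Cb_Q}{\ell(Q)},\qquad\text{where }\ b_Q=\sum_{u\in\Lambda^m}\sum_{w\in\cS}c_{uw}|B^*_{uw}\cap Q^*| .
\]
H\"older's inequality and \eqref{eq:EQ} turn this into $\int_{E\cap Q}\min_jG_j\d x\le C\delta^{1/d}b_Q$. By the bounded overlap of the $Q^*$ and Lemma~\ref{lem:stop},
\[
\sum_Qb_Q\le C\sum_{u\in\Lambda^m}\sum_{w\in\cS}\rho_{uw}\le C\frac{\mu(E)}{\eta}.
\]
This proves \eqref{eq:kakeya}.

\textbf{Step 5}: Choice of the parameters.

Combine \eqref{eq:lower}, \eqref{eq:upper} and \eqref{eq:kakeya}, and let $n\to\infty$. Since $3d\kappa\le\gamma/2$, we find
\[
\frac\gamma2\le\frac{d\,\eta}{\rho_*}+\frac{d\,\Phi(H)}{\eta}+\frac{CH\delta^{1/d}}{\eta}.
\]
Choosing first $\eta$ small, then $H$ large, and finally $\delta$ small gives a contradiction.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We rely on the following classical fact about products of random matrices, see \cite[Part~A, Chapter~III, Proposition~2.3 and Theorems~3.1 and~4.3]{BL}. If $(A_i)$ is strongly irreducible and proximal, then there is a random line $\theta(\omega)$ such that $A_{\omega|m}v\to\theta(\omega)$ in probability, uniformly in $v\in\RP^{d-1}$. Moreover, the law of $\theta$ gives no mass to proper projective subspaces, and in particular it has no atoms. For such tuples Assumption~\ref{ass:dir} thus holds with $X=\RP^{d-1}$, where $e_w$ is any unit vector at which $A_w$ attains its norm.

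\begin{proof}[Proof of Theorem~\ref{thm:Rd}]
Case \ref{it:hom} is Proposition~\ref{prop:easy}~\ref{it:easy1}. In case \ref{it:block}, enclose $B$ in a product $R$ of balls. Then $R_w=\phi_wR$ is again a product of balls, and Proposition~\ref{prop:easy}~\ref{it:easy2} applies.

In case \ref{it:sip}, consider the map $W$ from Section~\ref{sec:trans}. If $W(x)\ne\R^d$ for $\mu$-almost every $x$, then Lemma~\ref{lem:span} provides an invariant field. This is excluded, so Proposition~\ref{prop:trans} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
\textbf{Step 1}: The dichotomy.

We show that \eqref{eq:goal} holds whenever Assumption~\ref{ass:dir} is satisfied and the law of $\theta$ has no atoms. If $W(x)=\R^2$ on a set of positive measure, this is Proposition~\ref{prop:trans}. Otherwise $W(x)$ is a line for almost every $x$, and $\theta=W\circ\pi$ almost surely. By Lemma~\ref{lem:span}, $W$ is then an invariant field, and $W_*\mu$ is the law of $\theta$. So Proposition~\ref{prop:field} applies.

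\textbf{Step 2}: Irreducible tuples.

If the tuple is strongly irreducible and proximal, use Step~1.

If it is not proximal, then the semigroup $\{J_w^{-1/2}A_w\}$ is bounded. Its closure is a compact group, which preserves an inner product. Hence Theorem~\ref{thm:Rd}~\ref{it:block} applies with $k=1$.

Finally, suppose that the tuple is irreducible and proximal, and permutes a finite set of lines. There are at least two lines by irreducibility. If there were three or more, the $A_i$ would generate a finite group modulo scalars, contrary to proximality. So there are exactly two, and Theorem~\ref{thm:Rd}~\ref{it:block} applies with $k=2$.

\textbf{Step 3}: Reducible tuples.

Simultaneously diagonalizable tuples are covered by Theorem~\ref{thm:Rd}~\ref{it:block}. It remains to treat a reducible dominated tuple that is not simultaneously diagonalizable. After a rotation,
\[
A_w=\begin{pmatrix}a_w&0\\c_w&b_w\end{pmatrix}.
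\]
Domination, applied to the powers of $A_w$, shows that $\bigl|\log|a_w/b_w|\bigr|$ is at least a positive constant times $|w|$. Hence the numbers $\log|a_i/b_i|$ are non-zero and all have the same sign. Otherwise one could form arbitrarily long words for which this quantity stays bounded.

Suppose that $|a_i|<|b_i|$ for all $i$. The ratios $r_w=c_w/b_w$ satisfy $r_{wi}=(a_ir_w+c_i)/b_i$, so they are bounded. The ellipse $B_w$ lies in an axis-parallel rectangle with sides $2|a_w|$ and $2(1+|r_w|)|b_w|$. Thus Proposition~\ref{prop:easy}~\ref{it:easy2} applies.

Now suppose that $|b_i|<|a_i|$ for all $i$. Then $A_i$ acts on slopes by the contraction $\psi_i(s)=(c_i+b_is)/a_i$. Let $X$ be a compact interval of slopes that contains $0$ and is mapped into itself by all $\psi_i$. The slopes $\psi_{\omega_1}\circ\dots\circ\psi_{\omega_m}(s)$ converge uniformly in $s\in X$ and $\omega$ to a limit $\theta(\omega)$ that does not depend on $s$. With $e=(1,0)$, the vector $A_we$ has slope in $X$, and $\|A_w\|\le|A_we|+|b_w|\le2|A_we|$. So Assumption~\ref{ass:dir} holds.

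The law $\nu$ of $\theta$ satisfies $\nu=\sum_i\rho_i(\psi_i)_*\nu$. If it had atoms, the finite set of atoms of maximal mass would be permuted by each contraction $\psi_i$. It would then consist of one common fixed point. This gives a second invariant line, which is impossible because the tuple is not simultaneously diagonalizable. Hence $\nu$ has no atoms, and Step~1 completes the proof.
\end{proof}

\end{document}
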